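\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Explicit Elliptic Curves on Surfaces near Diagonal $\PSL(2,\R)$ Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Bobb, Farre, and Smillie: in genus at least $3$, an irreducible surface group representation into $\PSL(2,\R)$ near a non-trivial diagonal one sends some separating simple closed curve to an elliptic element. The problem reduces to diagonal representations with cyclic image. There the curve is an explicit word, and ellipticity is read off from a product of three triangular matrices.
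\end{abstract}

\section{Introduction}

Let $\pi$ be the fundamental group of a closed oriented surface $S$ of genus $g\ge 2$. Away from the holonomies of hyperbolic structures, the dynamics of the mapping class group $\Mod(S)$ on representations $\pi\to\PSL(2,\R)$ is closely tied to the existence of simple closed curves with elliptic image. This note is about finding such curves near the diagonal representations.

The \emph{space of characters} $\mathcal X$ is the topological quotient of $\Hom(\pi,\PSL(2,\R))$ obtained by identifying each representation with all limits of its conjugates. The characters of diagonal representations form the \emph{diagonal locus} $\mathcal Z$. The connected components $\mathcal X_i$ of $\mathcal X$ are indexed by the Euler number $i$, where $|i|\le 2g-2$ \cite{Goldman:components}, and $\mathcal Z\subset\mathcal X_0$.

For $|i|<2g-2$, a conjecture of Goldman predicts that $\Mod(S)$ is ergodic on $\mathcal X_i$ \cite[Conjecture 3.1]{Goldman:conjecture}, and a question of Bowditch asks whether each character in $\mathcal X_i$ makes some essential simple closed curve non-hyperbolic \cite[Question C]{Bowditch}. March\'e and Wolff showed that, for $g\ge3$, a positive answer almost everywhere gives ergodicity \cite[Theorem 1.6]{MW}. Recently Lin settled both problems on $\mathcal X_0$ for $g\geq 3$ \cite{Lin}, and Wan proved ergodicity for $g\ge 3$ and $0<|i|\le g-1$ \cite{Wan}.

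We reprove the following earlier result of Bobb, Farre, and Smillie. It is not contained in Lin's theorem, whose curve need be neither separating nor elliptic.

\begin{theorem}[{\cite[Theorem 1.1]{BFS}}]\label{thm: main}
Let $g\ge3$. The set $\mathcal Z\setminus\{[id]\}$ has a $\Mod(S)$-invariant open neighborhood $U\subset\mathcal X_0$ with the following property. For each $[\rho]\in U$, some essential separating simple closed curve $\eta$ satisfies $|\tr\rho(\eta)|\le2$, and for each $[\rho]\in U\setminus\mathcal Z$, some such curve satisfies $|\tr\rho(\eta)|<2$.
\end{theorem}

The proof in \cite{BFS} works at an arbitrary point of $\mathcal Z\setminus\{[id]\}$. It combines second order deformation theory, an intersection computation with twisted coefficients, and Ghazouani's theorem that the stabilizer of such a point has dense image in $\PSL(2g-2,\R)$ \cite[Theorem 5.1]{Ghazouani}. We need none of these. The diagonal representations near which the theorem fails form a closed invariant set, so it suffices to treat one point in each orbit closure. We may thus assume that every standard generator except $a_1$ is sent to the identity. Near such a representation, and for suitable generators, one of the curves
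\[
\eta_k=[a_1,\ a_3\inv c^k a_2\inv b_1],\qquad\text{where } c=[a_3,b_3]\cdots[a_g,b_g]\,a_1,
\]
is elliptic.

From \cite[Proposition 2.4]{BFS} we keep the idea of diagonalizing one generator and rescaling the off-diagonal entries along a sequence. Reducing an open invariant condition to special points in orbit closures is the method of Kapovich \cite{Kapovich} and Ghazouani \cite{Ghazouani} for holonomy problems, and Lemma \ref{lem: orbit closure} is an easy case of the classification in \cite[\S4]{Ghazouani}. Controlling the holonomy of a handle by high powers of a Dehn twist is familiar from the work of Gallo, Kapovich, and Marden \cite{GKM}.

\subsection*{AI disclosure}
This proof was found and written up by an AI model, starting from \cite{BFS}.

\section{Triangular limits}

From now on $g\geq 3$. Write $[x,y]=xyx\inv y\inv$, and fix standard generators $a_1,b_1,\ldots,a_g,b_g$ of $\pi$, so that $\prod_{i}[a_i,b_i]=1$. The base point lies on a separating simple closed curve representing $[a_1,b_1]$. One side of this curve is a one-holed torus carrying $a_1$ and $b_1$. The other is a subsurface $S'$ with fundamental group $\pi'=\langle a_2,b_2,\ldots,a_g,b_g\rangle$.

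\subsection{Diagonal representations}

For $\varphi\in H^1(S,\R)$, let $\rho_\varphi=\diag(e^{\varphi},e^{-\varphi})$. Every diagonal representation into $\PSL(2,\R)$ has this form. The diagonal part of a triangular representation is a limit of its conjugates by diagonal matrices, so triangular representations have characters in $\mathcal Z$.

For $A=\diag(\mu,\mu\inv)$ and $B=(B_{ij})\in\SL(2,\R)$, multiplying out gives the classical identity
\begin{equation}\label{eqn: trace}
\tr[A,B]=2-(\mu-\mu\inv)^2B_{12}B_{21}.
\end{equation}
We first use it to recall a standard fact.

\begin{lemma}\label{lem: reducible}
If $[\rho]\in\mathcal Z\setminus\{[id]\}$, then some $\rho(\alpha)$ is hyperbolic, and some $\rho_\varphi$ with $\varphi\neq0$ is a limit of conjugates of $\rho$.
\end{lemma}

\begin{proof}
Absolute traces, and traces of commutators computed in $\SL(2,\R)$, are continuous and conjugation invariant, so they descend to $\mathcal X$. Hence some $\rho(\alpha)$ is hyperbolic and all commutators have trace $2$. Conjugate so that $\rho(\alpha)$ is diagonal. By \eqref{eqn: trace}, each $\rho(\gamma)$ is upper or lower triangular. A group is not the union of two proper subgroups, so $\rho$ is triangular. Its diagonal part is non-trivial on $\alpha$.
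\end{proof}

\subsection{Rescaling at a special representation}

Call $\varphi\in H^1(S,\R)$ \emph{special} if $\varphi(a_1)>0$ and $\varphi$ vanishes on the other $2g-1$ generators. In this case put $\lambda=e^{\varphi(a_1)}>1$ and $D=\diag(\lambda,\lambda\inv)$.

\begin{proposition}\label{prop: limits}
Let $\varphi$ be special, and let $\rho_n\to\rho_\varphi$ in $\Hom(\pi,\SL(2,\R))$, with $\rho_n(a_1)$ diagonal and $[\rho_n]\notin\mathcal Z$. There are numbers $\epsilon_n,\delta_n>0$ and representations $\rho^\pm:\pi\to\SL(2,\R)$ such that, along a subsequence,
\begin{equation}\label{eqn: limits}
\rho_n(\gamma)_{12}/\epsilon_n\to\rho^+(\gamma)_{12}
\quad\text{and}\quad
\rho_n(\gamma)_{21}/\delta_n\to\rho^-(\gamma)_{21}
\qquad\text{for all }\gamma\in\pi.
\end{equation}
Moreover $\rho^\pm(a_1)=D$ and $\rho^\pm(b_1)=I$, and there are non-zero homomorphisms $u,\ell:\pi'\to\R$ with
\[
\rho^+|_{\pi'}=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
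\rho^-|_{\pi'}=\begin{pmatrix}1&0\\\ell&1\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
Let $\epsilon_n$ be the maximum of $|\rho_n(\gamma)_{12}|$ over the $2g$ generators $\gamma$. It tends to zero, and it is positive because $\rho_n$ is not triangular. Conjugation by $\diag(\epsilon_n^{-1/2},\epsilon_n^{1/2})$ divides upper right entries by $\epsilon_n$, multiplies lower left entries by $\epsilon_n$, and preserves the diagonal. The conjugated representations are bounded on the generators, so a subsequence converges to a representation $\rho^+$. It is upper triangular with diagonal part $\rho_\varphi$, it sends $a_1$ to $D$, and it has upper right entry $\pm1$ on some generator.

Since $\varphi$ is special, $\rho^+$ sends $b_1$ and $\pi'$ into the abelian group of unipotent upper triangular matrices. The surface relation therefore becomes $[D,\rho^+(b_1)]=I$, which forces $\rho^+(b_1)=I$. So the generator with entry $\pm1$ lies in $\pi'$, and $u\ne0$.

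The same argument for the lower left entries gives $\delta_n$, $\rho^-$, and $\ell$ along a further subsequence.
\end{proof}

\section{Separating curves and a matrix computation}

By \eqref{eqn: trace} and \eqref{eqn: limits}, we should look for an element $w\in\pi$ such that $[a_1,w]$ is simple and $\rho^+(w)_{12}\,\rho^-(w)_{21}>0$. We use two textbook facts.
\begin{enumerate}
\item[(A)] Every surjective endomorphism of $\pi$ is an automorphism, since finitely generated linear groups are Hopfian \cite{Malcev}. Up to conjugation it is then induced by a homeomorphism of $S$, by the Dehn--Nielsen--Baer theorem \cite[Theorem 8.1]{FM}.
\item[(B)] Every symplectic automorphism of $H_1(S,\Z)$ is induced by a mapping class \cite[Theorem 6.4]{FM}. The same holds for $H_1(S',\Z)$ and homeomorphisms fixing $\partial S'$ pointwise, as one sees by capping $S'$ with a disk.
\end{enumerate}

\subsection{A family of separating curves}

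Set
\[
c=[a_3,b_3]\cdots[a_g,b_g]\,a_1,\qquad w_k=a_3\inv c^ka_2\inv b_1,\qquad \eta_k=[a_1,w_k].
\]
Geometrically, $w_k$ is obtained by sliding $b_1$ over the second and third handles, and then twisting $k$ times about a curve $c$ which, together with $a_1$, separates these two handles. The verification below does not rely on this picture.

\begin{lemma}\label{lem: simple}
For every $k\in\Z$, the free homotopy class of $\eta_k$ is an essential separating simple closed curve.
\end{lemma}

\begin{proof}
Write $c=[a_3,b_3]\,d$, so that $d=[a_4,b_4]\cdots[a_g,b_g]\,a_1$ (and $d=a_1$ if $g=3$). The surface relation is equivalent to
\begin{equation}\label{eqn: relation}
[a_2,b_2][a_3,b_3]\,d=b_1a_1b_1\inv.
\end{equation}
Put $v=a_3\inv c^k$. Replace $b_1$ by $w_k=va_2\inv b_1$, replace $a_2,b_2,a_3,b_3$ by
\[
a_2'=v(b_2a_2\inv b_2\inv)v\inv,\qquad b_2'=v(cb_2\inv)v\inv,\qquad
a_3'=b_3a_3\inv b_3\inv,\qquad b_3'=db_3\inv,
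\]
and keep the other generators, hence also $d$. In any group,
\[
[yx\inv y\inv,\,zy\inv]\,z=yx\inv y\inv zx=x\inv\bigl([x,y]\,z\bigr)x.
\]
Taking $(x,y,z)=(a_3,b_3,d)$ gives $[a_3',b_3']\,d=a_3\inv ca_3=vcv\inv$. Taking $(x,y,z)=(a_2,b_2,c)$ then gives
\[
[a_2',b_2'][a_3',b_3']\,d=va_2\inv\bigl([a_2,b_2]\,c\bigr)a_2v\inv=w_ka_1w_k\inv.
\]
The new elements thus satisfy \eqref{eqn: relation} and define an endomorphism of $\pi$. Its image contains, successively, $d,b_3,a_3,c,v,b_2,a_2,b_1$, so it is onto. It sends $[a_1,b_1]$ to $\eta_k$, and (A) applies.
\end{proof}

\subsection{Ellipticity near a special representation}

\begin{proposition}\label{prop: elliptic}
Let $\varphi$ be special, and let $\rho_n\to\rho_\varphi$ in $\Hom(\pi,\PSL(2,\R))$ with $[\rho_n]\notin\mathcal Z$. Then there is an essential separating simple closed curve $\eta$ with $|\tr\rho_n(\eta)|<2$ for infinitely many $n$.
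\end{proposition}

\begin{proof}
Lift the images of the generators to $\SL(2,\R)$ so that they converge to those of $\rho_\varphi$. The relator is sent to $\pm I$ and tends to $I$, so this lifts $\rho_n$ for large $n$. As $D$ has distinct real eigenvalues, conjugation by matrices tending to $I$ makes $\rho_n(a_1)$ diagonal. Pass to the subsequence given by Proposition \ref{prop: limits}.

We first change the standard generators of $\pi'$ so that
\begin{equation}\label{eqn: signs}
u(a_2)>0\quad\text{and}\quad\ell(a_3)>0.
\end{equation}
The group $H_1(S',\Z)$ is not the union of the proper subgroups $\ker u$ and $\ker\ell$. Choose a primitive class $x_2$ outside both, and complete it to a symplectic basis $x_2,y_2,\ldots,x_g,y_g$. If $\ell(x_3)=0$, replace $x_3$ by $x_3+x_2$ and $y_2$ by $y_2-y_3$. After negating the pairs $(x_2,y_2)$ and $(x_3,y_3)$ as needed, we have a symplectic basis with $u(x_2)>0$ and $\ell(x_3)>0$. By (B), a homeomorphism of $S$ supported in $S'$ carries $a_2,b_2,\ldots,a_g,b_g$ to loops representing this basis. These lie in $\pi'$ and, together with $a_1$ and $b_1$, form a standard generating set satisfying \eqref{eqn: signs}. Define $c$, $w_k$, and $\eta_k$ using these generators.

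Since $\rho^\pm(\pi')$ is abelian, $\rho^\pm(c)=D$. Hence $\rho^\pm(w_k)=\rho^\pm(a_3)\inv D^k\rho^\pm(a_2)\inv$, and so
\begin{equation}\label{eqn: entries}
\rho^+(w_k)_{12}=-\lambda^k u(a_2)-\lambda^{-k}u(a_3),\qquad
\rho^-(w_k)_{21}=-\lambda^k \ell(a_3)-\lambda^{-k}\ell(a_2).
\end{equation}
By \eqref{eqn: signs}, we can fix $k$ so large that both numbers are negative. Then \eqref{eqn: limits} shows that both off-diagonal entries of $\rho_n(w_k)$ are negative for large $n$, and \eqref{eqn: trace} gives $\tr\rho_n(\eta_k)<2$. Finally $\rho_n(\eta_k)\to\rho_\varphi(\eta_k)=I$, so this trace is eventually positive.
\end{proof}

\begin{remark}
The role of the hypothesis $g\ge3$ is visible in \eqref{eqn: entries}. The two dominant terms come from different handles of $S'$, so their signs can be chosen independently.
\end{remark}

\subsection{Reaching a special representation}

\begin{lemma}\label{lem: orbit closure}
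If a closed $\Mod(S)$-invariant set $C\subset H^1(S,\R)$ contains a non-zero class, then it contains a special class.
\end{lemma}

\begin{proof}
We claim that the $\SL(2,\Z)$-orbit closure of any non-zero $(x,y)\in\R^2$ contains a point $(t,0)$ with $t>0$. This is clear if $(x,y)$ is a multiple of a primitive integer vector. Otherwise $\Z x+\Z y$ is dense in $\R$, so there are coprime integers $p_n,q_n$ with $0\neq y_n=p_nx+q_ny\to0$. The orbit then contains points $(x_n,y_n)$. Adding integer multiples of $y_n$ to $x_n$, we stay in the orbit and can arrange that $x_n\to1$. This proves the claim.

By (B), $C$ is invariant under $\Sp(2g,\Z)$. Start with $0\ne\varphi\in C$, and apply the claim in turn to each non-zero pair $(\varphi(a_i),\varphi(b_i))$. This produces a non-zero $\varphi\in C$ vanishing on every $b_i$. For $i\ge 2$, a matrix $M\in\SL(2,\Z)$ acting on the span of $a_1,a_i$ in homology extends to a symplectic map, which acts by the inverse transpose of $M$ on the span of $b_1,b_i$ and fixes the other generators. Such maps preserve the vanishing of $\varphi$ on all the $b_j$. Applying the claim to $(\varphi(a_1),\varphi(a_i))$ for $i=2,\ldots,g$ in turn, whenever this pair is non-zero, we arrive at a special class in $C$.
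\end{proof}

\section{Proof of Theorem \ref{thm: main}}

Let $\mathcal E\subset\mathcal X_0$ be the set of characters for which $|\tr\rho(\eta)|<2$ on some essential separating simple closed curve $\eta$. It is open and $\Mod(S)$-invariant. Put
\[
U=\mathcal E\cup\bigl(\mathcal Z\setminus\{[id]\}\bigr).
\]
This set is invariant, and it has the required trace properties because $[a_1,b_1]$ has trace $2$ on $\mathcal Z$. It remains to show that $U$ is open.

Let $F\subset\Hom(\pi,\PSL(2,\R))$ be the closure of the set of representations with character in $\mathcal X_0\setminus(\mathcal E\cup\mathcal Z)$. The set $C=\{\varphi\in H^1(S,\R):\rho_\varphi\in F\}$ is closed and $\Mod(S)$-invariant. It contains no special class by Proposition \ref{prop: elliptic}, so $C\subset\{0\}$ by Lemma \ref{lem: orbit closure}.

Now let $\rho$ be any representation with $[\rho]\in\mathcal Z\setminus\{[id]\}$. Since $F$ is closed and conjugation invariant, Lemma \ref{lem: reducible} shows that $\rho\notin F$. All representations near $\rho$ therefore lie outside $F$, have Euler number zero, and have a hyperbolic element in their image. Their characters belong to $\mathcal E\cup\mathcal Z$ and differ from $[id]$, so they belong to $U$. As the preimage of $\mathcal E$ in $\Hom(\pi,\PSL(2,\R))$ is open, it follows that the preimage of $U$ is open. Hence $U$ is open. \qed

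\end{document}
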